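\documentclass[11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Almost-Linear Bellman-Ford for Dense Graphs\\ by Forward Searches Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that single-source shortest paths in a directed graph with arbitrary real edge weights can be computed in $n^{2+o(1)}$ time, a theorem of Li, Li, and Zhang and of Khanna and Song (2026). Our algorithm searches only forward from each negative edge, and it discards its shortcuts after using them once.
\end{abstract}

\section{Introduction}

Given a directed graph with $n$ vertices, $m$ weighted edges, and a source, the single-source shortest paths problem asks for the distances from the source or for a negative cycle. Near-linear time suffices for non-negative weights, by Dijkstra's algorithm, and for polynomially bounded integer weights~\cite{BNW}. For general real weights, the $O(mn)$ bound of Bellman-Ford stood until Fineman~\cite{Fin} obtained $\tilde O(mn^{8/9})$, where $\tilde O$ hides logarithmic factors. Further improvements followed in~\cite{HJQ25,HJQ26,QT}. Li, Li, Rao, and Zhang~\cite{LLRZ} reached $\tilde O(n^{2.5})$ by repeatedly adding shortcut edges. Their method was pushed to $n^{2+o(1)}$ by Li, Li, and Zhang~\cite{LLZ} and independently by Khanna and Song~\cite{KS}, and then to $m^{1+o(1)}$ by Hair, Li, Li, and Zhang~\cite{HLLZ}.

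The last three proofs share two sources of difficulty. They balance a forward search against a backward search around every negative edge. They also build shortcuts on top of earlier shortcuts, and need invariants to keep the graph from growing too quickly. We prove the bound of~\cite{LLZ,KS} without doing either. The proof assumes only the algorithms of Dijkstra and Bellman-Ford and their standard hybrid. It does not recover the stronger bound of~\cite{HLLZ} for sparse graphs.

\begin{theorem}\label{thm:main}
Single-source shortest paths on directed graphs with real weights has a Las Vegas algorithm that returns the distances or a negative cycle in time $n^2\cdot 2^{O(\sqrt{\log n\log\log n})}=n^{2+o(1)}$, both in expectation and with high probability.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

Weights are added, subtracted, and compared at unit cost. A graph $G=(V,E)$ with weights $w$ comes with a set $F\subseteq E$ of \emph{marked} edges. Unmarked edges must be non-negative, while marked edges may have either sign. A \emph{hop} of a walk is a traversal of a marked edge. We write $d^h(s,t)$ for the least weight of an $(s,t)$-walk with at most $h$ hops ($\infty$ if there is none), and $d^h(V,t)=\min_{s\in V}d^h(s,t)$. These minima exist even if $G$ has a negative cycle.

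The \emph{hybrid algorithm}~\cite{DI} alternates Dijkstra's algorithm on the unmarked edges with one simultaneous relaxation of the marked edges. For $h\ge1$, it computes $d^i(V,t)$ for all $i\le h$ and $t\in V$, with parent pointers for the corresponding walks, in $O(h(m+n\log n))$ time. We also use that a walk can be decomposed in linear time into simple cycles and a simple path with the same endpoints. In particular, a negative closed walk yields a negative simple cycle.

For a \emph{potential} $\phi:V\to\mathbb R$, the graph $G_\phi$ has weights $w_\phi(u,v)=w(u,v)+\phi(u)-\phi(v)$ and the same marked edges as $G$. Its hop distances are $d^h_\phi(s,t)=d^h(s,t)+\phi(s)-\phi(t)$, and its cycles have the same weights as in $G$. We call $\phi$ \emph{valid} if $w_\phi\ge0$ on the unmarked edges, and \emph{feasible} if $w_\phi\ge0$ on all edges.

\subsection{Preprocessing: Few Negative Edges}

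An \emph{instance} is a graph with $n$ vertices and $k\le n$ negative edges. To \emph{solve} it is to return a feasible potential or a negative simple cycle. On receiving an instance, we keep only a lightest edge from each set of parallel edges, so that $m\le n^2$, and we mark exactly the negative edges.

The shortest paths problem reduces to solving one instance on at most $2n$ vertices. First delete the vertices that the source cannot reach. For each vertex $v$ whose lightest out-edge has weight $\mu<0$, move the out-edges of $v$ to a new vertex $v'$, subtract $\mu$ from their weights, and add an edge $(v,v')$ of weight $\mu$~\cite{Fin}. Walks between original vertices keep their weights, and each vertex now has at most one negative out-edge. Given a feasible potential, one run of Dijkstra's algorithm finds the distances~\cite{Joh}.

\section{Technical Overview}

An iteration of~\cite{LLRZ} starts with \emph{betweenness reduction}: a recursive call on a sample of the negative edges gives a potential under which few negative edges lie on few-hop negative walks between any two vertices. This bounds the product of the sizes of a backward and a forward search from a typical negative edge, which is why the two searches must be balanced. The resulting shortcuts remove a third of the hops, so they must be kept and shortcut again. We depart from this scheme in two places.

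\paragraph{Counting edges instead of vertices.}
Search forward from the tail $r$ of a marked edge, and extend a walk only while its weight is negative. The search may reach every vertex, but $k\le n$ searches can afford that. The real expense is the edges $(v,u)$ with $d^h(r,v)+w(v,u)<0$. To make these rare, we sample about $k/\beta$ vertices from \emph{all} of $V$, where $\beta=n^{o(1)}$, and reweight so that no negative walk with at most $h$ hops ends in the sample. For fixed $r$ and $u$, only $O(\beta n/k)$ such edges remain in expectation. The total is $O(\beta n^2)$, so no backward search is needed.

\paragraph{Keeping the potential and discarding the shortcuts.}
These searches compress $h$ hops into one at a single stroke. Cut a walk each time its weight since the previous cut is non-negative. Every completed piece becomes a non-negative edge, and what is left at the end becomes one hop. The resulting graph $H$ has $O(n\log n)$ vertices, however large $h$ is. A recursive call on three copies of $H$ now gives the reweighting that is needed for $2h$ hops. We then throw $H$ away and start again from the reweighted input. Once $h$ is about $\beta\log n$, a sample of the marked edges hits the relevant paths with $h$ hops, and the hybrid algorithm finishes the job.

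\paragraph{Ideas taken from earlier work.}
The two changes above are our contribution, and the tools that implement them are adapted from others. Sampling against an order that potentials cannot change is due to Fineman~\cite{Fin}, as is reducing hops by following a walk until it leaves the negative reach of its start. Lemma~\ref{lem:layers} is a one-sided form of the recursive layered construction of~\cite{LLRZ}, and its conclusion is half of a subclaim in the strong betweenness reduction of~\cite{LLZ}. The splitting of adjacency lists in Section~\ref{sec:search} is a form of the neighborhood compression of~\cite{KS}; the shifted copies of~\cite{LLZ} serve a similar purpose. Using one hop reducer to build another of twice the strength comes from Huang, Jin, and Quanrud~\cite{HJQ26}. Recursing on a sample of negative edges that hits long paths comes from Quanrud and Tajkhorshid~\cite{QT}.

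\section{Shortcutting Algorithm}

The following theorem describes one level of our recursion.

\begin{theorem}\label{thm:level}
For every integer $\beta\ge2$, a Las Vegas algorithm solves an instance with $n$ vertices and $k$ negative edges by solving $O(\log n)$ instances, each with $O(n\log n)$ vertices and at most $k/\beta$ negative edges. It makes no such calls if $k<2\beta$. Whichever solutions the calls return, it takes $O(\beta^2n^2\log^3n)$ additional time in expectation.
\end{theorem}

We first deduce the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let the preprocessed instance have $n$ vertices, where we may assume that $n$ is large. Apply Theorem~\ref{thm:level} recursively, with $\beta=2^{\lceil\sqrt{\log n\log\log n}\rceil}$ in every call. The number of negative edges falls by a factor of $\beta$ per level, so the depth is at most $D=\log n/\log\beta\le\sqrt{\log n/\log\log n}$. By induction on $i\le D$, for a suitable constant $C$ there are at most $(C\log n)^i$ instances at depth $i$, each with at most $n(C\log n)^i\le n^2$ vertices. Since $(C\log n)^D=\beta^{O(1)}$, the total expected time is $n^2\beta^{O(1)}$.

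Restart the algorithm whenever it exceeds twice this bound. Each attempt finishes with probability at least $1/2$, so $O(\log n)$ attempts suffice with high probability.
\end{proof}

It remains to prove Theorem~\ref{thm:level}. Fix an instance $G=(V,E)$ with marked edges $F$, where $|F|=k$. If $k\ge2\beta$, let $b=\lfloor k/(2\beta)\rfloor\ge k/(4\beta)$, and draw $b$ vertices from $V$ and $b$ edges from $F$, uniformly and independently. Let $S$ consist of the drawn vertices and the heads of the drawn edges, so $|S|\le k/\beta$. This one sample serves for all iterations.

\begin{definition}
A potential $\phi$ is \emph{$h$-safe} if it is valid and $d^h_\phi(u,x)\ge0$ for all $u\in V$ and $x\in S$. A graph $H$, with its own marked edges, \emph{$h$-shortcuts} $G$ if $V\subseteq V(H)$ and $d_H^i(s,t)\le d_G^{ih}(s,t)$ for all $s,t\in V$ and all integers $i\ge0$.
\end{definition}

The algorithm computes each of these objects from the other in turn. Lemmas~\ref{lem:layers}, \ref{lem:search}, and~\ref{lem:shortcut} do not use the randomness of $S$. We state them for $G$, and they apply equally to $G_\phi$ for any valid $\phi$.

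\subsection{One-Sided Betweenness Reduction}

We show how to compute a safe potential, and then why it helps.

\begin{lemma}\label{lem:layers}
Suppose $H$ $h$-shortcuts $G$. We can find a $2h$-safe potential for $G$, or a negative closed walk in $H$ with at most $3|V(H)|$ edges, by solving one instance with $3|V(H)|$ vertices and $|S|$ negative edges. The additional time is linear in the size of $H$.
\end{lemma}

\begin{proof}
Let $M>0$ exceed the absolute value of every weight in $H$. The instance $K$ has vertices $v^0,v^1,v^2$ for each $v\in V(H)$, and the following edges:
\begin{itemize}
\item $(u^i,v^i)$ of weight $w_H(e)$, for each unmarked edge $e=(u,v)$ of $H$ and $i\in\{0,1,2\}$;
\item $(u^i,v^{i+1})$ of weight $w_H(e)+M$, for each marked edge $e=(u,v)$ of $H$ and $i\in\{0,1\}$;
\item $(v^i,v^{i+1})$ of weight $M$, for each $v\in V(H)$ and $i\in\{0,1\}$;
\item $(x^2,x^0)$ of weight $-2M$, for each $x\in S$.
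\end{itemize}
Only the last $|S|$ edges are negative. The multiples of $M$ cancel along any walk that ends in the layer where it starts. Hence erasing the superscripts turns a negative simple cycle of $K$ into the required closed walk of $H$.

Otherwise we receive a feasible potential $\pi$ for $K$, and we set $\phi(v)=\pi(v^0)$ for $v\in V$. Every $(u^0,v^0)$-walk in $K$ has weight at least $\phi(v)-\phi(u)$. For an unmarked edge $(u,v)$ of $G$, layer $0$ contains such a walk of weight $d_H^0(u,v)\le w(u,v)$, so $\phi$ is valid. For $u\in V$ and $x\in S$, any $(u,x)$-walk in $H$ with at most two hops lifts to a $(u^0,x^2)$-walk, and appending $(x^2,x^0)$ restores its original weight. Therefore $\phi(x)-\phi(u)\le d_H^2(u,x)\le d_G^{2h}(u,x)$, so $\phi$ is $2h$-safe.
\end{proof}

\begin{definition}
A marked edge $(r,r')$ and an unmarked edge $(v,u)$ form an \emph{$h$-light pair} if $d^h(r,v)+w(v,u)<0$.
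\end{definition}

Our potentials depend on $S$, so we bound the number of light pairs for all of them at once.

\begin{lemma}\label{lem:light}
Let $\Lambda_h$ be the largest number of $h$-light pairs in $G_\phi$ over all $h$-safe potentials $\phi$, or $0$ if there is no such potential. Then $\mathbb E[\Lambda_h]\le4\beta n^2$.
\end{lemma}

\begin{proof}
Fix $(r,r')\in F$ and $u\in V$. Before sampling, list the unmarked edges into $u$ as $(v_1,u),(v_2,u),\dots$ in non-decreasing order of $d^h(r,v_j)+w(v_j,u)$. The $v_j$ are distinct. A potential $\phi$ adds $\phi(r)-\phi(u)$ to all of these values, so the edges that are light with $(r,r')$ in $G_\phi$ form a prefix of the list.

If $\phi$ is $h$-safe and $v_j\in S$, then $d^h_\phi(r,v_j)\ge0$ and $w_\phi(v_j,u)\ge0$, so $(v_j,u)$ is outside this prefix. Thus the prefix can have length at least $j$ for some $h$-safe $\phi$ only if none of $v_1,\dots,v_j$ was drawn. The expectation of its greatest length is therefore at most
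\[
\sum_{j=1}^n\Big(1-\frac jn\Big)^b\le\int_0^n\Big(1-\frac yn\Big)^b\,dy\le\frac nb .
\]
Summing over the $kn$ choices of $(r,r')$ and $u$ gives $kn^2/b\le4\beta n^2$.
\end{proof}

\subsection{Forward Searches}\label{sec:search}

We split each adjacency list into blocks of doubling size, so that a search can charge each block it reads to light pairs. Let the unmarked out-edges of $v\in V$ be $(v,u_1),\dots,(v,u_p)$, with weights $a_1\le\dots\le a_p$. For each power of two $q\le p$, create a vertex $v_q$, and join these by a path
\[
v\to v_1\to v_2\to v_4\to\cdots,\qquad w(v,v_1)=a_1,\quad w(v_q,v_{2q})=a_{2q}-a_q .
\]
Replace each edge $(v,u_j)$ by an edge $(v_q,u_j)$ of weight $a_j-a_q$, where $q\le j<2q$. All new edges are non-negative and unmarked, and the marked edges stay as they are. The resulting graph $G'$ has $O(n\log n)$ vertices and $O(n^2)$ edges. Its walks between vertices of $V$ correspond exactly to the walks of $G$, with the same weights and hops.

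\begin{definition}
For $f\in F$, an \emph{$f$-dive} is a walk in $G'$ whose first edge is $f$ and whose nonempty proper prefixes all have negative weight. Let $D^h_f(u)$ be the least weight of an $f$-dive to $u$ with at most $h$ hops, or $\infty$ if there is none.
\end{definition}

Equivalently, an $f$-dive is either $f$ itself or a negative $f$-dive extended by one edge.

\begin{lemma}\label{lem:search}
Let $h\ge1$, and suppose $G$ has $\Lambda$ $h$-light pairs. We can compute $G'$ and all values $D_f^h(u)$ in $O(h(n^2+\Lambda)\log^2n)$ time, together with parent pointers that give, for each finite value, a dive with $O(hn\log n)$ edges attaining it.
\end{lemma}

\begin{proof}
Building $G'$ takes $O(n^2\log n)$ time. For each $f=(r,r')\in F$, we run $h$ rounds of the hybrid algorithm, relaxing edges only out of vertices with negative labels. Round $1$ starts with label $w(f)$ at $r'$ and $\infty$ elsewhere. Each later round starts by relaxing, simultaneously, all marked edges whose tails have negative labels. Every round then runs Dijkstra's algorithm afresh on the unmarked edges from the current labels, and stops when no unscanned vertex has a negative label. We store the parent pointers of each round. A traced walk has $O(n\log n)$ edges per round.

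We claim that the labels after round $i$ are $D_f^i$. Each finite label is the weight of an $f$-dive with at most $i$ hops, since only negative dives are extended. Conversely, we show by induction on length that any such dive weighs at least the label of its endpoint. This is clear for $f$ itself. Any other dive is a negative dive $W$ followed by an edge $(v,u)$. By induction, the label of $v$ is at most $w(W)<0$ after round $i$, and already after round $i-1$ if $(v,u)$ is marked. In both cases, round $i$ relaxes $(v,u)$ from that label, which proves the claim.

For the running time, let $\Lambda_f$ count the $h$-light pairs containing $f$. Fix a round and a vertex $v\in V$, and let $q$ be the largest index, if any, for which $v_q$ is scanned. The label of $v_q$ is negative, and the only way to reach $v_q$ is by the path from $v$, which has weight $a_q$. So $d^h(r,v)+a_q<0$, and the $q$ edges $(v,u_1),\dots,(v,u_q)$ of $G$ all form light pairs with $f$. On the other hand, the out-degrees of $v_1,v_2,v_4,\dots,v_q$ sum to at most $2(1+2+4+\dots+q)<4q$. The round therefore relaxes at most $4\Lambda_f$ edges out of new vertices, and at most $n+k$ edges out of $V$. With a binary heap, it takes $O((n\log n+\Lambda_f)\log n)$ time. Summing over the $h$ rounds and the $k\le n$ edges $f$ proves the lemma.
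\end{proof}

\subsection{The Shortcut Edges}

Define $H$ by adding to $G'$, for each $f=(r,r')\in F$ and each $u\in V(G')$ with $D_f^h(u)<\infty$, two parallel \emph{shortcuts} from $r$ to $u$:
\begin{itemize}
\item a marked edge of weight $D_f^h(u)$, and
\item an unmarked edge of weight $\max\{0,D_f^h(u)\}$.
\end{itemize}
This graph has $O(n\log n)$ vertices and $O(n^2\log n)$ edges.

\begin{lemma}\label{lem:shortcut}
The graph $H$ $h$-shortcuts $G$. A negative closed walk in $H$ with $\ell$ edges can be turned into a negative simple cycle of $G$ in $O(\ell hn\log n)$ time.
\end{lemma}

\begin{proof}
We show by induction on length that every walk $W$ in $G'$ with at most $h$ hops can be replaced by a walk in $H$ with the same endpoints, no greater weight, and at most one hop. The empty walk needs no change. If the first edge of $W$ is unmarked, keep it and apply induction to the rest. Otherwise the first edge is some $f\in F$, and there are two cases.
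\begin{enumerate}
\item Some nonempty prefix of $W$ has non-negative weight. The first such prefix is an $f$-dive, so it weighs at least as much as the unmarked shortcut for $f$ and its endpoint. Replace it by that shortcut, and apply induction to the rest.
\item All nonempty prefixes are negative. Then $W$ is an $f$-dive, and one marked shortcut replaces it.
\end{enumerate}
For $i\ge1$, cutting a walk with at most $ih$ hops into $i$ pieces with at most $h$ hops each gives $d_H^i(s,t)\le d_G^{ih}(s,t)$. For $i=0$ this holds because $H$ contains $G'$.

Given a negative closed walk in $H$, expand each shortcut into its dive from Lemma~\ref{lem:search}. The weight does not increase, so we get a negative closed walk in $G'$. It meets $V$, since the new vertices span no cycle. It thus corresponds to a negative closed walk in $G$, which we decompose into simple cycles.
\end{proof}

\subsection{Completing the Algorithm}

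A potential that is safe for enough hops leaves little to do.

\begin{lemma}\label{lem:finish}
There is an $O(Ln^2)$ time procedure that, given an integer $L\ge1$ and a valid potential $\phi$, either solves $G$ or reports failure. It never fails if $L>k$. If $k\ge2\beta$ and $L\ge12\beta\ln n$, then with probability at least $1-1/n$ over the sample, it succeeds for every $L$-safe $\phi$.
\end{lemma}

\begin{proof}
Compute $\pi_i(t)=d^i_\phi(V,t)$ for $i\le L$ by the hybrid algorithm. If $\pi_L=\pi_{L-1}$, then every edge $(u,v)$ satisfies $\pi_L(v)\le\pi_{L-1}(u)+w_\phi(u,v)=\pi_L(u)+w_\phi(u,v)$, and we return the feasible potential $\phi+\pi_L$. Otherwise, choose $t$ with $\pi_L(t)<\pi_{L-1}(t)$, and decompose a walk attaining $\pi_L(t)$ into a simple $(s,t)$-path $P$ and simple cycles. Return a negative cycle if there is one among these, and report failure if not.

Call a simple $(s,t)$-path \emph{critical} if it has exactly $L$ hops and weight $d^L(s,t)$. Reweighting does not affect this property. Before sampling, fix one critical path $P_{st}$ for each pair $(s,t)$ that has one.

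Suppose the procedure fails. Then $w_\phi(P)\le\pi_L(t)<\pi_{L-1}(t)$ and $P$ has at most $L$ hops. So $P$ is critical, and $w_\phi(P_{st})=w_\phi(P)=\pi_L(t)$. This is impossible if $L>k$, because a critical path has $L$ distinct marked edges. If $\phi$ is $L$-safe, then $P_{st}$ contains no drawn edge. Indeed, a prefix ending with a drawn edge ends in $S$, so it is non-negative in $G_\phi$. Deleting it would leave a walk to $t$ with at most $L-1$ hops and weight at most $\pi_L(t)$, contrary to the choice of $t$. Finally, the probability that some fixed path $P_{st}$ contains no drawn edge is at most $n^2(1-L/k)^b\le n^2e^{-L/(4\beta)}\le1/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
If $k<2\beta$, apply Lemma~\ref{lem:finish} with $\phi=0$ and $L=k+1$. Otherwise, let $L$ be the least power of two with $L\ge12\beta\ln n$, and proceed as follows.
\begin{enumerate}
\item Draw the sample $S$. Set $\phi\gets0$ and $H\gets G$.
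\item For $h=2,4,8,\dots,L$:
\begin{enumerate}
\item Apply Lemma~\ref{lem:layers} to $G_\phi$ and $H$. If it finds a negative closed walk, turn this into a negative simple cycle of $G$ and return it. Otherwise, add the potential it finds to $\phi$.
\item Discard $H$, and build a new $H$ from $G_\phi$ with hop bound $h$, as in Lemmas~\ref{lem:search} and~\ref{lem:shortcut}.
\end{enumerate}
\item Apply Lemma~\ref{lem:finish} to $\phi$ and $L$. If it fails, solve $G$ by Bellman-Ford.
\end{enumerate}
At the start of iteration $h$, the graph $H$ $(h/2)$-shortcuts $G_\phi$, and its negative closed walks can be turned into negative cycles of $G$. This is trivial for $h=2$, and follows from Lemma~\ref{lem:shortcut} afterwards. Hence $\phi$ is $h$-safe after step 2(a), and $L$-safe in step 3. Every output is a feasible potential or a negative simple cycle of $G$.

Since $\beta\le n$, there are at most $\log L=O(\log n)$ recursive calls. Each has $O(n\log n)$ vertices and $|S|\le k/\beta$ negative edges. Apart from its call, iteration $h$ takes $O(h(n^2+\Lambda_h)\log^2n)$ time, including any conversion of a closed walk. By Lemma~\ref{lem:light}, the expected total is $O(L\beta n^2\log^2n)=O(\beta^2n^2\log^3n)$. Step 3 takes $O(Ln^2)$ expected time, because its $O(n^3)$ time run of Bellman-Ford occurs with probability at most $1/n$.
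\end{proof}

\end{document}
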